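\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{sectional}{Theorem}[section]
\newtheorem{prop}[sectional]{Proposition}
\newtheorem{lemma}[sectional]{Lemma}
\newtheorem{defn}[sectional]{Definition}
\newtheorem{notation}[sectional]{Notation}
\newtheorem{construction}[sectional]{Construction}
\newtheorem{remark}[sectional]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\lag}{\mathsf{Lag}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fcrit}{\ff^{\mathrm{crit}}}
\newcommand{\fsub}{\ff^{\mathrm{subcrit}}}
\newcommand{\del}{\partial}

\title[Generation, one intersection point at a time]{Generation for Lagrangian cobordisms, one intersection point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

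\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that cocores and linking disks generate the Lagrangian cobordism $\infty$-category of a stopped Weinstein manifold. Given a brane that meets the skeleton in $k$ points, we write down a cobordism from it to a single disk whose fiber meets the skeleton in $k-1$ points. The theorem follows by induction. The proof uses no Lagrangian surgery, no handle attachment, and no wrapping through a stop.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Weinstein manifold $M$ and a stop $\ff\subset\del_\infty M$, possibly empty. Let $\Lambda\subset M$ be the skeleton: the set of points whose Liouville trajectory either stays bounded or converges to $\ff$. From these data Nadler and Tanaka~\cite{NT} build a stable $\infty$-category $\lag_\Lambda(M)$. Its objects are exact branes in the stabilizations $M\times T^*\RR^N$. Its morphisms are Lagrangian cobordisms that stay away from $\Lambda$ in the negative cotangent direction.

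We give a new proof of the following result.

\begin{theorem}[{Tanaka \cite[Theorems 1 and 3]{Tgen}}]\label{thm:main}
As a stable $\infty$-category, $\lag_\Lambda(M)$ is generated by the cocores of $M$ and the linking disks of $\ff$, taken with all their brane structures.
\end{theorem}

No direct summands need to be split off. The standing hypotheses on $M$ and $\ff$ are recalled in Section~\ref{sec:setup}. Call a brane \emph{generic} if it meets $\Lambda\times\RR^N$ only in the top-dimensional strata, and transversally (Definition~\ref{defn:sheets}). We prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:precise}
Choose one linking disk for each Legendrian component of $\ff$.
\begin{enumerate}
\item Every object of $\lag_\Lambda(M)$ is equivalent to a generic brane.
\item If a generic brane $L\subset M\times T^*\RR^N$ meets $\Lambda\times\RR^N$ in $k$ points, there are morphisms
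\[
0\simeq X_k\to X_{k-1}\to\dots\to X_0\simeq L,
\]
each with cofiber equivalent to a cocore or a chosen linking disk, equipped with some brane structure.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the proof}

Let $f$ be the primitive of $L$, and write $u\cdot y$ for the Liouville flow of a point $y$ for time $\log u$. The points
\[
(\tau\cdot y,\,-f(y),\,\tau),\qquad y\in L,\quad \tau\gg0,
\]
form a conical Lagrangian in the product with $T^*\RR$. Near the skeleton, it consists of one vertical strand for each intersection point $x_j$ of $L$ with the skeleton, standing at position $-f(x_j)$. We bend the bottom of this Lagrangian to the left and its rightmost strand to the right. The result is a morphism from $L$ to a disk, with $k-1$ strands still pointing up (Figure~\ref{fig:shadow}). The fiber of this morphism is therefore a brane with $k-1$ intersection points, and we induct.

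All we need to know about $\lag_\Lambda(M)$ are the four basic facts in Theorem~\ref{thm:facts}.

\begin{remark}[Contrast with \cite{Tgen}]
Tanaka adapts the argument of Ganatra, Pardon and Shende~\cite{GPS} for wrapped Fukaya categories. He wraps a stabilized brane through the stop of a product, and compares each crossing with a Polterovich surgery by way of two handle attachments. Besides the basic facts, this takes the surgery exact sequence of~\cite{Tsurg}, an invariance lemma for exact handles, and several geometric results of~\cite{GPS} on positive isotopies, handles, and linking disks in products. None of these is used below. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko~\cite{CDGG} also work by removing intersection points with the skeleton, but through immersed surgeries and Floer theory.
\end{remark}

\begin{remark}[Contrast with \cite{HH,HHL}]
The idea of separating the intersection points by the Liouville flow, according to the values of the primitive, is taken from Hanlon and Hicks~\cite[Appendix B]{HH} and Hanlon, Hicks and Lazarev~\cite[Proposition 3.5]{HHL}; see also Bosshard~\cite{Bos}. The conical Lagrangian above is their suspension of the Liouville flow with the two axes exchanged. It is also the cone over the Legendrian lift of $L$, familiar from the work of Tamarkin~\cite{Tam}.

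In \cite{HH,HHL} the suspension is sliced along the boundary of a subdomain to give a cobordism with many ends, and the conclusions concern the wrapped Fukaya category. To follow that route in $\lag_\Lambda(M)$, one would need to control the slicing, and then apply a filtration theorem for many-ended cobordisms, such as the one obtained from surgery in~\cite{Tsurg}. What is new here is to bend a single strand and to induct on the fiber, which avoids both steps. Reading a cobordism from its planar projection and bending its ends goes back to Biran and Cornea~\cite{BC}. Our formula for bending is a variant of the usual cylindrization of products~\cite{GPS}.
\end{remark}

\section{Preliminaries}

\subsection{Geometric set-up and notation}\label{sec:setup}

Let $\dim M=2n$, and assume that the Liouville field is gradient-like for a Morse function. The stop is mostly Legendrian in the sense of~\cite{GPS}: it is a closed set $\ff=\fcrit\cup\fsub$, where $\fsub$ is closed and covered by countably many manifolds of dimension less than $n-1$, and $\fcrit$ is a Legendrian submanifold of $\del_\infty M\setminus\fsub$.

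The \emph{cocores} are the unstable manifolds of the zeros of index $n$. For Theorem~\ref{thm:main} to make sense they must be objects, so as in~\cite{GPS} they are assumed to be properly embedded and to miss $\ff$ at infinity. Thus a cocore meets $\Lambda$ only at its center. Of a \emph{linking disk} we use only that it is a contractible brane meeting $\Lambda$ exactly once, transversally, in the cone over the given component of $\fcrit$.

\begin{notation}
Following~\cite{Tgen}, $E=\RR$ is a stabilization direction and $F=\RR$ is the cobordism direction. As in~\cite{NT}, their cotangent bundles carry the canonical Liouville forms. We put
\[
W=M\times T^*E^N,\qquad \Lambda_N=\Lambda\times E^N,
\]
and let $\lambda$ be the Liouville form of $W$. We write $u\cdot w$ for the Liouville flow of $w\in W$ for time $\log u$. A point of $W\times T^*F$ is written $(w,t,\tau)$, and the Liouville form there is $\lambda+\tau\,dt$. Hamiltonian vector fields are defined by $d\lambda(-,X_H)=dH$.
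\end{notation}

A \emph{brane} in $W$ is a Lagrangian $L$ which, outside a compact set, is the cone over a compact Legendrian disjoint from $\Lambda_N$. It carries a compactly supported primitive of $\lambda|_L$. It also carries whatever stable tangential data the chosen brane convention prescribes, such as a grading and a relative Pin structure. We use only that these data extend along homotopy equivalences, and that stabilizing does not change the set of choices.

\begin{defn}\label{defn:sheets}
A \emph{sheet} of $\Lambda_N$ is the product of $E^N$ with either the stable manifold of a zero of index $n$ (a \emph{core sheet}) or the cone over a component of $\fcrit$ (a \emph{stop sheet}). A brane is \emph{generic} if it meets $\Lambda_N$ only in sheets, and transversally.
\end{defn}

\begin{lemma}\label{lem:generic}
Each sheet is a connected Lagrangian submanifold on which $\lambda$ vanishes, and is open in $\Lambda_N$. A generic brane meets $\Lambda_N$ in a finite set. Every brane can be made generic by a compactly supported Hamiltonian isotopy.
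\end{lemma}

\begin{proof}
Stable manifolds are isotropic and tangent to the Liouville field~\cite[Chapter 11]{CE}. So in the first statement only the openness of core sheets needs an argument, and we may take $N=0$. Let $o$ be a zero of index $n$, and suppose that points of $\Lambda$ off the local stable manifold accumulate at $o$. Since $o$ is hyperbolic, their forward trajectories accumulate at a point of the cocore other than $o$. That point lies in the closed invariant set $\Lambda$, which is impossible. Thus $\Lambda$ agrees with the local stable manifold near $o$, and the flow carries this to the whole sheet.

The rest follows from transversality: a brane meets $\Lambda_N$ in a compact set, and the complement of the sheets in $\Lambda_N$ is covered by countably many manifolds of dimension less than $\frac12\dim W$.
\end{proof}

\subsection{The $\infty$-category of Lagrangian cobordisms}

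The objects of $\lag_\Lambda(M)$ are the branes in $W$ for all $N$, with $L$ identified with its stabilization $L\times T^*_0E$. A morphism $L_0\to L_1$ is a Lagrangian $Q\subset W\times T^*F$, with primitive and tangential data, satisfying three conditions.
\begin{itemize}
\item It is collared: it equals $L_0\times F$ for $t\ll0$ and $L_1\times F$ for $t\gg0$.
\item Between the collars it is eventually conical, with compactly supported primitive.
\item It stays away from $\Lambda_N\times T^*F$ where $\tau\ll0$.
\end{itemize}
It may meet $\Lambda_N\times T^*F$ where $\tau\gg0$.

\begin{sectional}\label{thm:facts}
The following hold.
\begin{enumerate}[(a)]
\item \cite{NT} The $\infty$-category $\lag_\Lambda(M)$ is stable.
\item \cite{NT} A brane disjoint from $\Lambda_N$ is a zero object.
\item \cite{NT} Let $Q$ be a morphism. Regard $F$ as a new copy of $E$, and bend both collars of $Q$ downward: replace them by $L_i\times\gamma_i$, where the curves $\gamma_i$ leave the zero section and end as vertical rays with $\tau\to-\infty$. The resulting brane $K\subset W\times T^*E$ is a fiber of $Q$.
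\item \cite[Sections 2.5--2.6]{Texact} A compactly supported Hamiltonian isotopy of branes induces an equivalence. (Its suspension is inverted by the suspension of the reversed isotopy.)
\end{enumerate}
\end{sectional}

\begin{remark}\label{rem:products}
As in~\cite{Tgen}, the products that occur in stabilization and in (c) are understood to be deformed near infinity so as to be eventually conical. This does not change how a stabilized brane meets the skeleton. In (c), the coordinate $\tau$ is bounded above on the part of the bent collars lying over $\Lambda_N$. So for large $C$, the brane $K$ coincides with $Q$ near $\Lambda_N\times\{\tau=C\}$. That is the only feature of $K$ we use.
\end{remark}

\subsection{Bending along a curve}

\begin{notation}
Fix a smooth convex function $m\colon\RR\to[1,\infty)$ with $m(s)=1$ for $s\le\frac12$ and $m(s)=s$ for $s\ge2$. Note that $m(s)\ge s$ and $0\le m'\le1$.
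\end{notation}

\begin{construction}[The radius $r$]\label{con:radius}
Off its core, $W$ is the symplectization of $\del_\infty W$. The translations of $E^N$ act cocompactly on $\del_\infty W$. Fix an invariant metric and an invariant contact form, and let $s>0$ be the corresponding symplectization coordinate. Choose a bounded Lipschitz function $h\ge0$ on $\del_\infty W$ that vanishes exactly on $\del_\infty\Lambda_N$ and is smooth elsewhere. Put $r=sh$, extended by zero over the core. Then $r$ is continuous and proper on every brane, and
\[
r(u\cdot w)=u\,r(w),\qquad r^{-1}(0)=\Lambda_N .
\]
The contact vector field of $h$ is bounded, and along it $|\dot h|\le\mathrm{const}\cdot h$. Hence the Hamiltonian flow $R_a$ of $r$ on $W\setminus\Lambda_N$ exists for all times $a$. It preserves $r$ and $\lambda$, and $\lambda(X_r)=r$.
\end{construction}

We will see whether pieces of a Lagrangian in $W\times T^*F$ are disjoint by looking at their \emph{shadows}, meaning their images under the smooth map
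\[
\pi=(t,\sigma)\colon W\times T^*F\to\RR^2,\qquad \sigma=\frac{\tau}{m(r(w))}.
\]
Near $\Lambda_N\times T^*F$ we have $\sigma=\tau$.

Let $A\subset W$ be a brane with primitive $f_A$. Let $\gamma\subset\RR^2$ be a properly embedded curve with a function $g$ such that $dg=\sigma\,dt$. Writing $r=r(y)$, define
\begin{equation}\label{eq:bend}
A*\gamma=\bigl\{\bigl(R_{-m'(r)\,g(t,\sigma)}(y),\ t,\ m(r)\,\sigma\bigr)\ :\ y\in A,\ (t,\sigma)\in\gamma\bigr\}.
\end{equation}
Near $\Lambda_N$ we have $m'(r)=0$, and no flow is applied.

\begin{lemma}\label{lem:bend}
$A*\gamma$ is a properly embedded Lagrangian with shadow $\gamma$ and primitive
\[
f_A+\bigl(m(r)-r\,m'(r)\bigr)g .
\]
Over any compact arc of $\gamma$, this primitive has compact support. Over an arc on which $g=0$, we have $A*\gamma=(A\times T^*F)\cap\pi^{-1}(\gamma)$, with primitive $f_A$.
\end{lemma}

\begin{proof}
Since $R_a$ preserves $r$, the formula in \eqref{eq:bend} is a diffeomorphism $W\times\gamma\to\pi^{-1}(\gamma)$. On $A\times\gamma$ it pulls $\lambda+\tau\,dt$ back to
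\[
df_A+r\,d(-m'g)+m\,dg=d\bigl(f_A+(m-rm')g\bigr).
\]
The function $m-rm'$ vanishes for $r\ge2$, and $r$ is proper on $A$. The last statement is immediate from \eqref{eq:bend}.
\end{proof}

\subsection{Model disks}\label{sec:disks}

For each sheet $S$ we fix a disk $D=D_S$ with compactly supported primitive $f_D$. It meets $\Lambda_N$ transversally at a single point $x_S\in S$, and $f_D(x_S)=0$.

If $S$ is a core sheet, $D$ is the product of the cocore with $T_0^*E^N$. It is invariant under the Liouville flow, and $f_D=0$.

If $S$ is a stop sheet, choose Darboux coordinates on $\del_\infty W$ at a point of $\del_\infty S$, with contact form $dz+\eta\,d\xi$ and $\del_\infty\Lambda_N=\{z=\eta=0\}$. By the dilations $(z,\xi,\eta)\mapsto(\epsilon^2z,\epsilon\xi,\epsilon\eta)$, we may assume the chart contains any given bounded set. On its symplectization, write $\lambda=e^{q_1}(dz+\eta\,d\xi)$, and put $q=(q_1,\xi)$ and $p=e^{q_1}(-z,\eta)$. Then
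\[
\lambda=p\,dq-dp_1,\qquad \Lambda_N=\{p=0\},\qquad u\cdot(q,p)=\bigl(q+(\log u)e_1,\ up\bigr)
\]
on a neighborhood of $U=\{|\xi|\le3,\ |p|\le e^{q_1+3}\}$, where $e_1$ is the first basis vector. When working with this sheet we choose $r$ so that $r=|p|$ on $U$. This is possible by a partition of unity, because $|(z,\eta)|$ is Lipschitz.

A graph $\{q=\nabla G(p)\}$ has primitive $p\cdot\nabla G-G-p_1$. We take
\[
D=\bigl\{q=\nabla\bigl(p_1\log m(|p|)\bigr)\bigr\}\subset U,\qquad f_D=-(1-\kappa)\,p_1,
\]
where $\kappa=|p|\,m'(|p|)/m(|p|)$. Here $0\le\kappa\le1$, and $\kappa=1$ for $|p|\ge2$, so $f_D$ has compact support. For $|p|\le\frac12$ the disk is $\{q=0\}$ and $f_D=-p_1$.

\section{The proof of Theorem~\ref{thm:precise}}

Let $L\subset W$ be a generic brane with primitive $f$, meeting $\Lambda_N$ in $x_1,\dots,x_k$ with $k\ge1$. Number the points so that $f(x_1)$ is minimal. Let $S$ be the sheet containing $x_1$, and let $D=D_S$.

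\begin{lemma}\label{lem:normal}
After a compactly supported Hamiltonian isotopy, $L$ is still generic with $k$ intersection points, $f(x_1)<f(x_j)$ for all $j>1$, and $L$ coincides with $D$ near $x_1=x_S$.
\end{lemma}

\begin{proof}
Along the flow of a Hamiltonian $H$, the primitive changes at the rate $\lambda(X_H)-H$. First flow for a short time by a bump function that equals $1$ near $x_1$ and vanishes near the other $x_j$. This lowers $f(x_1)$ and leaves $L\cap\Lambda_N$ unchanged.

From now on we use Hamiltonians that are supported near a compact part of $S$ and vanish on $\Lambda_N$. Their flows preserve $\Lambda_N$, and they do not change the values $f(x_j)$ since $\lambda|_S=0$. Choose a compactly supported vector field on $S$ whose flow takes $x_1$ to $x_S$. Lift it to a Weinstein neighborhood of $S$ and cut it off. This arranges $x_1=x_S$.

Now take Darboux coordinates at $x_S$ in which $S=\{p=0\}$ and $D=\{q=0\}$. Near the origin $L=\{q=\nabla G(p)\}$, where $G(0)=0$ and $\nabla G(0)=0$. The time-one flow of a cutoff of $-G(p)$ carries this germ to that of $D$.
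\end{proof}

\begin{prop}\label{prop:cobordism}
Let $L$ be as in Lemma~\ref{lem:normal}. For some brane structure $\alpha$ on $D$, there is a morphism $Q\colon L\to D^\alpha$ with the following properties.
\begin{enumerate}
\item For all large $C$, it meets $\Lambda_N\times\{\tau=C\}$ transversally, exactly in the $k-1$ points $(C\cdot x_j,\,-f(x_j),\,C)$ with $j>1$.
\item The inclusion of the left collar into $Q$ is a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\fill[black!18] (-1.6,0) rectangle (1.6,1.3);
\fill[black!18] (-1.2,1.3) rectangle (-1.0,3.2);
\fill[black!18] (-0.3,1.3) rectangle (-0.1,3.2);
\fill[black!18] (0.9,1.3) rectangle (1.1,2);
\draw[dotted] (-6,0)--(6,0);
\draw[thick,rounded corners=6pt] (0,0)--(0,-0.5)--(-2.4,-0.5)--(-2.4,1)--(-3.6,1)--(-3.6,0)--(-6,0);
\draw[thick,rounded corners=6pt] (1,2)--(1,2.6)--(2.1,2.6)--(2.1,-1.1)--(4.7,-1.1)--(4.7,0)--(6,0);
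\node at (0,0.65) {$P'$};
\node at (-5.4,0.35) {$L$};
\node at (5.5,0.35) {$D$};
\node at (-3,1.3) {$\gamma_-$};
\node at (2.55,1.6) {$\gamma_+$};
\node at (-1.1,3.5) {$x_3$};
\node at (-0.2,3.5) {$x_2$};
\node at (0.55,1.75) {$x_1$};
\end{tikzpicture}
\caption{The shadow of $Q$ in the $(t,\sigma)$-plane, for $k=3$. The strand of $x_1$ is rightmost because $f(x_1)$ is minimal, so it can be bent without crossing the others.}
\label{fig:shadow}
\end{figure}

\begin{proof}
\emph{Step 1: the strands.} Define
\[
P=\bigl\{\bigl(m(\tau)\cdot y,\ -m'(\tau)f(y),\ \tau\bigr)\ :\ y\in L,\ \tau\ge0\bigr\}.
\]
This is a properly embedded copy of $L\times[0,\infty)$, because $\tau$ and the $W$-coordinate determine $y$. The Liouville form pulls back to
\[
m\,df+\tau\,d(-m'f)=d\bigl((m-\tau m')f\bigr).
\]
So $P$ is Lagrangian, with a compactly supported primitive that vanishes for $\tau\ge2$. For $\tau\le\frac12$ it agrees with $L\times T^*_0F$, with primitive $f$. Its shadow lies in $[-T,T]\times[0,\infty)$, where $T=1+\max|f|$.

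Put $c=f(x_1)$, and choose $0<\delta<1$ with $f(x_j)>c+2\delta$ for all $j>1$. The function $r$ is proper on $L$ and on $D$, and vanishes only on $\Lambda_N$. We may therefore choose $\sigma_0>\max(2,1/\delta)$ so large that $L\cap\{r\le1/\sigma_0\}$ is the disjoint union of
\begin{itemize}
\item the set $D\cap\{r\le1/\sigma_0\}$, on which $f=c+f_D$ and $|f_D|<\delta$, and
\item a set on which $f>c+2\delta$.
\end{itemize}
At a point of $P$ with $\sigma\ge\sigma_0$ we have $\tau\ge2$ and
\[
\tau\ge\sigma_0\,m\bigl(\tau\,r(y)\bigr)\ge\sigma_0\,\tau\,r(y),
\]
so $r(y)\le1/\sigma_0$. Hence the part of $P$ lying over the quadrant
\[
\Omega=\{\sigma\ge\sigma_0,\ t\ge-c-\delta\}
\]
is the single strand
\[
P_1=\bigl\{\bigl(\tau\cdot y,\ -c-f_D(y),\ \tau\bigr):y\in D\bigr\}\cap\{\sigma\ge\sigma_0\}.
\]

\smallskip
\emph{Step 2: straightening the first strand.} We arrange that, above some height $\sigma_1>\sigma_0$, the strand $P_1$ is the product $D\times T^*_{-c}F$, with primitive $f_D$. For a core sheet this is already so, since $D$ is invariant under the Liouville flow and $f_D=0$.

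For a stop sheet, use the chart $U$, in which $\sigma=\tau/m(|p|)$. The points $y$ that occur in $P_1$ lie in the flat part $\{q=0\}$ of $D$. So $P_1$ is the graph
\[
(q,t)=\nabla(p_1\log\tau-c\tau)
\]
over the domain $\{(p,\tau):\sigma\ge\sigma_0\}$. Choose $\sigma_1$ and a smooth function $b$ on $[\log\sigma_0,\infty)$ such that
\[
b=0\text{ near }\log\sigma_0,\qquad b(x)=x\text{ for }x\ge\log\sigma_1,\qquad b(x)\le x,\qquad 0\le b'\le2 .
\]
Replace $P_1$ by the graph, over the same domain, of the gradient of
\[
G=p_1\bigl(\log\tau-b(\log\sigma)\bigr)-c\tau .
\]
Nothing changes near $\sigma=\sigma_0$. For $\sigma\ge\sigma_1$ we have $G=p_1\log m(|p|)-c\tau$, which gives the required product. Explicitly, the new graph is
\[
q=(\log\tau-b)\,e_1+b'\kappa\,\frac{p_1\,p}{|p|^2},\qquad t=-c+(1-b')\,\frac{p_1}{\tau}.
\]
The second term of $q$ has length at most $2$, and $\log\tau-b\ge\log m(|p|)\ge\log|p|$. So the graph stays in $U$. Also $|t+c|\le|p|/\tau\le1/\sigma_0<\delta$. So its shadow stays in $\Omega\cap\{|t|\le T\}$, and it misses the rest of $P$. Finally, its primitive is
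\[
p\cdot\nabla_pG+\tau\,\del_\tau G-G-p_1=-b'\,(1-\kappa)\,p_1 .
\]
This vanishes near $\sigma=\sigma_0$ and equals $f_D$ for $\sigma\ge\sigma_1$. It also vanishes for $|p|\ge2$, so it has compact support in $\{\sigma\le\sigma_1\}$.

\smallskip
\emph{Step 3: bending.} Let $P'$ be what remains of $P$ after we delete the part of the first strand with $\sigma>\sigma_1$. Choose two embedded curves as in Figure~\ref{fig:shadow}.
\begin{itemize}
\item The curve $\gamma_-$ starts at $(0,0)$, heading straight down. It runs to the left in $\{\sigma<0\}$ until $t<-T$. It then stays in $\{t<-T\}$ and ends as a ray in $\{\sigma=0\}$.
\item The curve $\gamma_+$ starts at $(-c,\sigma_1)$, heading straight up. It runs to the right in $\{\sigma>\sigma_1\}$ until $t>T$. It then stays in $\{t>T\}$ and ends as a ray in $\{\sigma=0\}$.
\end{itemize}
Adding a bump to each curve in $\{|t|>T\}$, we arrange that $\int_{\gamma_\pm}\sigma\,dt=0$. Then each has a primitive $g$ that vanishes both on its initial vertical segment and on its final ray. Set
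\[
Q=(L*\gamma_-)\ \cup\ P'\ \cup\ (D*\gamma_+).
\]
The shadows of these three pieces meet only at the two starting points. There, by Lemma~\ref{lem:bend}, the pieces and their primitives fit together smoothly. So $Q$ is a properly embedded exact Lagrangian. By the same lemma it is collared by $L$ on the left and by $D$ on the right.

Between the collars, the primitive of $Q$ has compact support and the coordinates in $E^N\times F$ are bounded. So $Q$ is eventually conical there. Since $\sigma$ is bounded below on $Q$, we have $\tau\ge-\mathrm{const}\cdot m(r)$. Thus the points of $Q$ with $\tau\ll0$ have large $r$ and stay away from $\Lambda_N$.

To pass from $P$ to $Q$ we lengthened the collar at $\tau=0$, and twice replaced a piece by a diffeomorphic piece with the same boundary. This gives (2). In particular the tangential data of $L$ extend over $Q$ and induce a brane structure $\alpha$ on $D$. So $Q$ is a morphism $L\to D^\alpha$.

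For (1), take $C$ larger than the maximum of $\sigma$ on $\gamma_-\cup\gamma_+$. Near $\Lambda_N\times\{\tau=C\}$ we have $\sigma=\tau$. So there $Q$ consists of the points $(\tau\cdot y,-f(y),\tau)$ with $y$ near one of $x_2,\dots,x_k$. The claim follows because $\Lambda_N$ is invariant under the Liouville flow and $L$ meets it transversally.
\end{proof}

\begin{lemma}\label{lem:fiber}
The fiber of $Q$ is equivalent to a generic brane in $W\times T^*E$ that meets $\Lambda_{N+1}$ in $k-1$ points.
\end{lemma}

\begin{proof}
Let $K$ be the fiber given by Theorem~\ref{thm:facts}(c). By Remark~\ref{rem:products} and Proposition~\ref{prop:cobordism}, for some $C$ it meets $\Lambda_N\times\{\tau=C\}$ transversally in $k-1$ points, all lying over sheets. It remains to move these points down to $\tau=0$.

The coordinate $t$ is bounded on $K$. Choose a compactly supported function $\ell(t)$ with $\ell'=C$ on a neighborhood of the range of $t|_K$. Let $H=\ell(t)\beta(\tau)$, where $\beta$ has compact support and equals $1$ for $|\tau|\le1+\max|\ell'|$. The time-one flow $\psi$ of $H$ takes the graph $\{\tau=\ell'(t)\}$ onto the zero section.

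Let $\chi$ be a compactly supported function equal to $1$ near $0$. The flow of $\chi(r)H$ on $W\times T^*E$ preserves $r$, and near $\Lambda_N\times T^*E$ its time-one map is $\mathrm{id}\times\psi$. It therefore carries $K$ to a generic brane with exactly $k-1$ intersection points. The homogeneous function $r+|\tau|$ vanishes only on $\Lambda_{N+1}$, so it is proper on the brane $K$. Hence the support of $\chi(r)H$ meets $K$ in a compact set. The isotopy of $K$ is thus compactly supported, and Theorem~\ref{thm:facts}(d) applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:precise} and~\ref{thm:main}]
Part (1) of Theorem~\ref{thm:precise} follows from Lemma~\ref{lem:generic} and Theorem~\ref{thm:facts}(d).

We first prove part (2) with the model disks $D_S^\alpha$ as cofibers, by induction on $k$ and for all $N$ at once. If $k=0$, then $L\simeq0$ by Theorem~\ref{thm:facts}(b). If $k\ge1$, then Lemma~\ref{lem:normal}, Proposition~\ref{prop:cobordism} and Lemma~\ref{lem:fiber} give a fiber sequence
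\[
X_1\to L\to D_S^\alpha
\]
in which $X_1$ is generic with $k-1$ intersection points. By stability it is also a cofiber sequence, and the inductive hypothesis applies to $X_1$.

It remains to identify the model disks. For a core sheet, $D_S$ is a stabilized cocore by definition. For a stop sheet, let $\Delta\subset W$ be the stabilization of the chosen linking disk. It is generic, with a single intersection point, lying in $S$. Apply the construction to $L=\Delta$. The fiber of $Q$ is zero, so $Q$ is an equivalence. Moreover $Q$ is contractible by Proposition~\ref{prop:cobordism}(2), so any given brane structure $\alpha$ on $D_S$ extends over $Q$. Hence every $D_S^\alpha$ is equivalent to the chosen linking disk with some brane structure.

This proves Theorem~\ref{thm:precise}. Every object is therefore a finite iterated extension of cocores and linking disks, which is Theorem~\ref{thm:main}.
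\end{proof}

\end{document}
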